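\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}

\begin{document}

\title[Automorphism groups of good measures]{Automorphism groups of good measures:\\ automatic continuity and unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of every good measure on the Cantor space has the automatic continuity property and the strong small index property, although it may have only nowhere dense conjugacy classes. The same holds for the closure of the full group of every minimal homeomorphism. For a good measure, we then determine all separable Hausdorff group topologies on the automorphism group (there are two) and all of its unitary representations on separable Hilbert spaces.
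\end{abstract}

\maketitle

\section{Introduction}

This paper is about the homomorphisms defined on the group $\Homeo(X,\mu)$ of all homeomorphisms of the Cantor space $X$ that preserve a measure $\mu$. Following Akin \cite{Akin05}, a full nonatomic measure $\mu$ is called \emph{good} if, whenever $A,B$ are clopen and $\mu(A)<\mu(B)$, some clopen subset of $B$ has measure $\mu(A)$. By \cite{GW95,Akin05}, these are exactly the invariant measures of uniquely ergodic minimal homeomorphisms. They are classified by their sets $V_\mu$ of values on clopen sets.

A principal reason to look for large conjugacy classes in a Polish group is that they tie its topology to its algebraic structure. Kechris and Rosendal \cite{KR07}, building on \cite{HHLS93}, showed that ample generics imply automatic continuity and the small index property. They verified ample generics for the group of the Haar measure on $2^\NN$. Akin \cite{Akin05} found a comeager conjugacy class in $\Homeo(X,\mu)$ when $V_\mu+\ZZ$ is a rational vector space. Ibarluc\'ia and Melleray \cite[Section 5]{IM16} proved that the closure of the full group of a minimal homeomorphism has automatic continuity \emph{provided that} it has a comeager conjugacy class. This hypothesis is restrictive. Doucha, Kwietniak, Malicki and Niemiec \cite{DKMN} proved that a good measure with rational values satisfies it only when $V_\mu+\ZZ$ is a ring. It can even happen that all conjugacy classes are nowhere dense (Proposition~\ref{prop:example}).

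We show that the rigidity sought through Rokhlin properties is always present, whatever the arithmetic of $V_\mu$.

\begin{thmx}[see Theorems~\ref{thm:AC}, \ref{thm:SIP} and \ref{thm:bounded}]\label{A}
Let $G=\Homeo(X,\mu)$ for a good measure $\mu$. More generally, let $G$ be the group of all homeomorphisms preserving every invariant measure of a given minimal homeomorphism of $X$. Then:
\begin{enumerate}[\upshape(a)]
\item every homomorphism from $G$ to a separable topological group is continuous;
\item every subgroup of index less than $2^{\aleph_0}$ lies between the pointwise and the setwise stabilizer of a finite clopen partition;
\item every isometric action of $G$ on a metric space has bounded orbits.
\end{enumerate}
\end{thmx}

The groups in Theorem~\ref{A} are the closures of the full groups of minimal homeomorphisms \cite{GW95}. For the whole group $\Homeo(X)$, (a) and (b) are due to Rosendal and Solecki \cite{RS07} and to Truss \cite{Tru89}. For the group $\Aut(X,\mu)$ of all measure-preserving transformations, (a) is due to Ben Yaacov, Berenstein and Melleray \cite{BBM13}.

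The proof rests on two observations. First, the divisibility obstructions to amalgamation disappear if each cell of a partition carries a marked point. Consequently, the stabilizer in $G$ of a countable dense set and of one of its points has ample generics in a finer Polish topology, for every $G$ as above. Second, although these stabilizers are meager in $G$, a product of three of them is a neighbourhood of the identity.

For good measures we go on to describe the homomorphisms themselves. Besides its Polish topology, $\Homeo(X,\mu)$ has the weak topology inherited from $\Aut(X,\mu)$, in which it is dense.

\begin{thmx}[see Theorem~\ref{thm:hom}]\label{B}
Let $\mu$ be a good measure. A nontrivial homomorphism from $\Homeo(X,\mu)$ to a Polish group either is a topological isomorphism onto a closed subgroup, or extends to a topological isomorphism of $\Aut(X,\mu)$ onto a closed subgroup. The group $\Homeo(X,\mu)$ has exactly two separable Hausdorff group topologies.
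\end{thmx}

\begin{thmx}[see Theorem~\ref{thm:reps} and Corollary~\ref{cor:reps}]\label{C}
Let $\mu$ be a good measure. Every unitary representation of the abstract group $\Homeo(X,\mu)$ on a separable Hilbert space is a direct sum of irreducible ones. The irreducible ones are countably many. They are obtained by choosing a finite clopen partition $P$ and an irreducible continuous representation of the setwise stabilizer of $P$ in $\Aut(X,\mu)$, restricting it to the setwise stabilizer of $P$ in $\Homeo(X,\mu)$, and inducing. Each arises in this way exactly once, up to conjugacy of the data.
\end{thmx}

The representations of $\Aut(X,\mu)$ were classified by Neretin \cite{Ner92,Ner96}, so this description is explicit. The closest precedent is Tsankov's classification for Roelcke precompact subgroups of $S_\infty$ \cite{Tsa12}, which includes $\Homeo(X)$. The groups $\Homeo(X,\mu)$ are not Roelcke precompact, and the representations from which we induce are in general infinite-dimensional. Our use of limits of projections onto fixed vectors follows the methods of Olshanski, as presented in \cite{Ner96}, and of \cite{Tsa12}.

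Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:marked} establishes ample generics in the presence of marked points, and Section~\ref{sec:AC} deduces Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{sec:top} and~\ref{sec:reps}, which are independent of each other.

\subsection*{Notation and terminology}
Throughout, $X=2^\NN$ and measures are Borel probability measures. A \emph{partition} is a finite partition of $X$ into nonempty clopen sets, its \emph{cells}. We write $P\le Q$ if $Q$ refines $P$, and $P\wedge Q$ for the finest common coarsening of $P$ and $Q$. A \emph{transversal} of $P$ is a set with exactly one point in each cell.

For $G\le\Homeo(X)$, the group $G_{(P)}$ consists of the elements preserving each cell of $P$, and $G_{\{P\}}$ of those permuting the cells. For clopen $A$, the group $G_A$ consists of the elements equal to the identity outside $A$. The groups $G_{(P)}$ form a neighbourhood basis at the identity for the Polish topology of a closed subgroup $G$. A Polish group $H$ has \emph{ample generics} if the diagonal conjugation action on $H^n$ has a comeager orbit for every $n$.

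\section{Preliminaries}\label{sec:prelim}

\subsection{Clopen values and homogeneity}
Fix a minimal homeomorphism $\varphi$ of $X$. Let $K$ be the set of its invariant measures, and let $G$ be the group of homeomorphisms preserving every $\mu\in K$. By Akin's theorem, the case $K=\{\mu\}$ is exactly that of a good measure.

For clopen $A$, let $m(A)\in C(K)$ be the function $\mu\mapsto\mu(A)$, and let $\Delta$ be the additive group generated by these functions. We write $a<b$ if $a(\mu)<b(\mu)$ for all $\mu\in K$. The set $K$ is compact and consists of full nonatomic measures. Hence $m(A)>0$ for nonempty $A$, and $m(A_n)\to0$ uniformly if $A_n$ decreases to a finite set. The next lemma is known.

\begin{lemma}\label{lem:values}
\begin{enumerate}[\upshape(a)]
\item If $a\in\Delta$ and $0<a<m(A)$, then $a=m(B)$ for some clopen $B\subseteq A$.
\item If $a\in\Delta$ and $n\ge1$, then $a/n$ is a uniform limit of elements of $\Delta$.
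\item Let $a_1,\dots,a_r>0$ belong to $\Delta$. There are $e_1,\dots,e_s>0$ in $\Delta$ and integers $n_{jk}\ge0$ such that $a_j=\sum_k n_{jk}e_k$, and such that every integer relation $\sum_j z_ja_j=0$ implies $\sum_j z_jn_{jk}=0$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a(\mu)=\int f\,d\mu$ with $f\in C(X,\ZZ)$. Take a Kakutani--Rokhlin partition with tall towers, on whose levels $f$ and $1_A$ are constant. Let $B_j$ be the base of the $j$-th tower and $s_j$ the sum of $f$ along it.

In (a), all sufficiently long Birkhoff sums of $f$ and of $1_A-f$ are positive. So we can choose $s_j$ levels of the $j$-th tower inside $A$, and let $B$ be the union of the chosen levels. In (b), the element $\sum_j\lfloor s_j/n\rfloor m(B_j)$ differs from $a/n$ by at most the reciprocal of the least height.

For (c), recall that $\Delta$ with the strict order is the dimension group of $\varphi$ modulo infinitesimals, and is itself a dimension group \cite{GPS95}. By \cite{EHS80} it is an inductive limit of groups $\ZZ^s$ with their usual orders. Lift the $a_j$ to nonnegative vectors at a stage where a finite generating set of their relations already holds. Let the $e_k$ be the nonzero images of the basis vectors.
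\end{proof}

\begin{lemma}\label{lem:split}
Let $A$ be clopen and $m(A)=a_1+\dots+a_r$, with $0<a_i\in\Delta$. Given disjoint finite sets $F_1,\dots,F_r\subseteq A$, we can split $A$ into clopen sets $A_i\supseteq F_i$ with $m(A_i)=a_i$.
\end{lemma}

\begin{proof}
Choose disjoint clopen sets $C_i$ with $F_i\subseteq C_i\subseteq A$ and $m(C_i)<a_i$. By Lemma~\ref{lem:values}(a), the rest of $A$ splits into pieces with values $a_i-m(C_i)$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $(D,E)$ and $(D',E')$ be two pairs of disjoint countable dense subsets of $X$. Let $f\colon P\to P'$ be a bijection between partitions that preserves $m$. Let $f_0$ be an injection defined on a finite subset of $D\cup E$. Assume that $f_0$ sends points of $D$ to $D'$, points of $E$ to $E'$, and points of each $A\in P$ to $f(A)$. Then some $g\in G$ extends $f_0$ and satisfies $gD=D'$, $gE=E'$ and $gA=f(A)$ for all $A\in P$.
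\end{lemma}

\begin{proof}
We extend $(f,f_0)$ back and forth. A point can be added to the domain or range of $f_0$, since each of the four dense sets is infinite in every cell. If a cell on one side is split in two, Lemma~\ref{lem:split} gives a splitting of the corresponding cell that respects $m$ and $f_0$. In the limit we obtain an automorphism of the algebra of clopen sets that preserves $m$, hence an element $g\in G$. For $x\in D\cup E$, the point $f_0(x)$ belongs to $gA$ for every clopen $A\ni x$. Thus $gx=f_0(x)$.
\end{proof}

In particular, $G$ is $2$-transitive on $X$, and $m(A)=m(B)$ implies $gA=B$ for some $g\in G$. Also, a homeomorphism that locally agrees with elements of $G$ belongs to $G$.

\subsection{Swaps}
A \emph{swap} is an involution in $G$ that exchanges two disjoint nonempty clopen sets $B,C$ and fixes all other points. Its \emph{mass} is $m(B)=m(C)$. It is a swap \emph{between} $A$ and $A'$ if $B\subseteq A$ and $C\subseteq A'$. Any two disjoint nonempty clopen sets with the same value of $m$ are exchanged by a swap. Intersecting $B$ with the cells of a partition $S$ writes a swap as a product of at most $|S|$ swaps, and their masses are small if $S$ is fine.

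When $K=\{\mu\}$ and $R$ is a partition, put
\[
\delta_R(g)=\mu\{x: x\text{ and }gx\text{ lie in different cells of }R\}.
\]
The sets $\{g:\delta_R(g)<\varepsilon\}$ form a neighbourhood basis at the identity for the \emph{weak topology}.

\begin{lemma}\label{lem:swap}
Let $P,Q\le R$ be partitions and $r=|R|$.
\begin{enumerate}[\upshape(a)]
\item Two swaps of the same mass between distinct cells $A,A'\in R$ are conjugate under $G_{(R)}$.
\item If $S,L$ are clopen and $m(S)<m(L\cap A)$ for all $A\in R$, then $kS\subseteq L$ for some $k\in G_{(R)}$.
\item Let $A,A'\in R$ be distinct and lie in one cell of $P\wedge Q$. Every swap between them of sufficiently small mass is a product of at most $2r$ swaps of the same mass, each between two cells of $R$ that lie in one cell of $P$ or in one cell of $Q$.
\item Every $g\in G_{(P)}$ can be written as $t_1\cdots t_lk$, where $l\le r^2$, $k\in G_{(R)}$, and each $t_j$ is a swap between distinct cells of $R$ that lie in one cell of $P$. If $K=\{\mu\}$, the masses can be taken to be at most $3^r\delta_R(g)$.
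\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t$ exchange $B\subseteq A$ with $C\subseteq A'$, and let $t'$ exchange $B'\subseteq A$ with $C'\subseteq A'$. Choose $k$ on $A$ with $kA=A$ and $kB=B'$. Define it as $t'kt$ on $C$, and extend it to an element of $G_{(R)}$. Then $ktk^{-1}=t'$.

(b) Apply Lemmas~\ref{lem:values}(a) and~\ref{lem:hom} in each cell.

(c) Join $A$ to $A'$ by a chain of distinct cells $A=A_0,A_1,\dots,A_l=A'$, in which consecutive cells lie in one cell of $P$ or of $Q$. Suppose $l>1$ and $t$ exchanges $B\subseteq A$ with $C\subseteq A'$. Let $s$ exchange $B$ with a subset of $A_1$. Then $t=s(sts)s$, and $sts$ is a swap between $A_1$ and $A'$. Conclude by induction on $l$.

(d) Enumerate $R$ as $A_1,\dots,A_r$. Suppose that $g$ preserves $A_1,\dots,A_{j-1}$, and put $A=A_j$. Then $m(gA\setminus A)=m(A\setminus gA)$. Split $gA\setminus A$ according to $R$, and split $A\setminus gA$ into pieces with the same values. Let $u$ be the product of the at most $r$ swaps that exchange corresponding pieces. They are of the required kind, and $ug\in G_{(P)}$ preserves $A_1,\dots,A_j$. If $K=\{\mu\}$, their masses add up to at most $\delta_R(g)$, so $\delta_R(ug)\le3\delta_R(g)$. Repeat with $ug$ in place of $g$.
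\end{proof}

\subsection{Ample generics}
A subset of a group is \emph{countably syndetic} if countably many of its left translates cover the group. We use the following results.

\begin{theorem}[{\cite[Section 6]{KR07}}]\label{thm:KR}
Let $H$ be a Polish group with ample generics.
\begin{enumerate}[\upshape(a)]
\item If $W\subseteq H$ is symmetric and countably syndetic, then $W^{10}$ is a neighbourhood of the identity.
\item Every subgroup of $H$ of index less than $2^{\aleph_0}$ is open.
\item If $H$ is the union of an increasing sequence of symmetric sets $W_n$, then some $W_n^{10}$ is a neighbourhood of the identity.
\end{enumerate}
\end{theorem}

\begin{proposition}[Rosendal's criterion, {\cite[Proposition 3.2]{BMT17}}]\label{prop:criterion}
Let a Polish group $H$ act continuously and topologically transitively on a Polish space $Y$. Suppose that, for every neighbourhood $N$ of the identity, every nonempty open subset of $Y$ contains a nonempty open set $U$ such that $NW_1\cap W_2\neq\emptyset$ for all nonempty open $W_1,W_2\subseteq U$. Then there is a comeager orbit.
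\end{proposition}

\section{Marked points and ample generics}\label{sec:marked}

Fix a countable dense set $D\subseteq X$ and a point $x_0\in D$. Put
\[
H=H(D,x_0)=\{g\in G: gD=D,\ gx_0=x_0\}.
\]
We give $H$ the topology of pointwise convergence on clopen sets and on the \emph{discrete} set $D$. Then $H$ is the automorphism group of a countable structure. It consists of the Boolean algebra of clopen sets, the level sets of $m$, the set $D$, the constant $x_0$, and the membership relation. So $H$ is Polish. A neighbourhood basis at the identity is given by the groups
\[
H_{P,F}=\{g\in H\cap G_{(P)}: gx=x\text{ for all }x\in F\},\qquad F\subseteq D\text{ finite}.
\]

\begin{theorem}\label{thm:marked}
The group $H(D,x_0)$ has ample generics.
\end{theorem}

We first approximate tuples by permutations of a partition. Without the finite set $F_0$, this is essentially the density of finite tuples proved in \cite[Section 5]{IM16}.

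\begin{lemma}\label{lem:finite}
Let $g_1,\dots,g_n\in G$, let $P_0$ be a partition, and let $F_0\subseteq X$ be finite. Put $F^+=F_0\cup\bigcup_i g_iF_0$. There are a partition $P$ refining $P_0$ and all $g_iP_0$ and separating the points of $F^+$, and permutations $h_1,\dots,h_n$ of $P$ preserving $m$, such that:
\begin{itemize}
\item for $A\in P_0$, $h_i$ maps the cells contained in $A$ onto those contained in $g_iA$;
\item for $x\in F_0$, $h_i$ maps the cell of $x$ to the cell of $g_ix$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be a common refinement of $P_0$ and the $g_iP_0$. By Lemma~\ref{lem:values}(c), write $m(B)=\sum_{k=1}^s n_{Bk}e_k$ for $B\in Q$. Put $N=|F^+|+1$, and choose $e_0>0$ in $\Delta$ with $Ne_0<e_k$ for all $k\ge1$. Replace each $e_k$ by $e_k-Ne_0$, and set $n_{B0}=N\sum_{k\ge1}n_{Bk}$. Now
\[
m(B)=\sum_{k=0}^s n_{Bk}e_k,\qquad n_{B0}\ge N,
\]
and every integer relation among the $m(B)$ still holds for each vector $(n_{Bk})_{B\in Q}$.

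By Lemma~\ref{lem:split}, split each $B\in Q$ into cells, of which $n_{Bk}$ have value $e_k$ and are said to have colour $k$. Do this so that the points of $F^+$ lie in distinct cells of colour $0$. This defines $P$. For $A\in P_0$, the relation $m(A)=m(g_iA)$ shows that $A$ and $g_iA$ contain equally many cells of each colour. So there is a bijection from the cells in $A$ to those in $g_iA$ that preserves colours and sends the cell of each $x\in F_0\cap A$ to the cell of $g_ix$. These bijections together form $h_i$.
\end{proof}

Fix $n$. A \emph{system} is a tuple $s=(P,F,h_1,\dots,h_n)$, where $F\subseteq D$ is a transversal of $P$ containing $x_0$, and the $h_i$ are permutations of $P$ that preserve $m$ and fix the cell of $x_0$. We call the points of $F$ \emph{marked}, and let $h_i$ permute them along with their cells. Let $[s]$ be the set of all $(g_1,\dots,g_n)\in H^n$ such that $g_i$ induces $h_i$ on both $P$ and $F$. This set is open, and it is nonempty by Lemma~\ref{lem:hom}.

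Applying Lemma~\ref{lem:finite} and completing $F^+$ to a transversal inside $D$, we obtain:
\begin{equation}\label{eq:basis}
\parbox{0.85\textwidth}{every nonempty open subset of $H^n$ contains a set $[s]$ in which $P$ refines any given partition and $F$ contains any given finite subset of $D$.}
\end{equation}

The next lemma is where the marked points are needed. They provide a fixed row and a fixed column in a coupling, which absorb all rounding errors.

\begin{lemma}\label{lem:amalg}
Let $s=(P,F,h_1,\dots,h_n)$ be a system, and let $W_1,W_2\subseteq[s]$ be nonempty and open. Then $kW_1k^{-1}\cap W_2\ne\emptyset$ for some $k\in H_{P,F}$.
\end{lemma}

\begin{proof}
By \eqref{eq:basis}, we may assume that $W_1=[s']$ and $W_2=[s'']$. Here the partitions $P',P''$ of $s',s''$ refine $P$, and their marked points include $F$. The three systems define actions of the free group $\mathbb F_n$ on $P,P',P''$, and the natural maps $P'\to P$ and $P''\to P$ are equivariant. For $A\in P$, let $A'\in P'$ and $A''\in P''$ be the cells containing the marked point of $A$. The maps $A\mapsto A'$ and $A\mapsto A''$ are equivariant too.

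Let $T$ be the set of pairs $(B,C)\in P'\times P''$ that lie in a common cell of $P$, with the diagonal action. We claim that there is an invariant function $c\colon T\to\Delta$ such that $c>0$ and
\begin{equation}\label{eq:marginals}
\sum_C c(B,C)=m(B),\qquad \sum_B c(B,C)=m(C).
\end{equation}

By Lemma~\ref{lem:hom}, some $g\in G_{(P)}$ satisfies $B\cap gC\ne\emptyset$ for all $(B,C)\in T$. Indeed, it suffices to prescribe the image of one point for each pair. The function $m(B\cap gC)$ is a strictly positive solution of \eqref{eq:marginals}. Average it over the finite group of permutations of $T$ induced by $\mathbb F_n$. The result $c_1$ is a strictly positive invariant solution, whose values are rational multiples of elements of $\Delta$.

Call a pair $(B,C)$ lying in $A\in P$ \emph{ordinary} if $B\ne A'$ and $C\neq A''$. The ordinary pairs form an invariant set. Fix $\varepsilon>0$. By Lemma~\ref{lem:values}(b), define $c$ on each orbit of ordinary pairs to be one element of $\Delta$, uniformly within $\varepsilon$ of the value of $c_1$. For $B\ne A'$ and $C\ne A''$ in $A$, put
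\[
c(B,A'')=m(B)-\sum_{C\ne A''}c(B,C),\qquad
c(A',C)=m(C)-\sum_{B\ne A'}c(B,C),
\]
and finally put $c(A',A'')=m(A')-\sum_{C\ne A''}c(A',C)$. All equations in \eqref{eq:marginals} hold by definition, except the one for $A''$. That one follows from the others, since the cells of $P'$ in $A$ and the cells of $P''$ in $A$ both have total value $m(A)$. The function $c$ is invariant, takes values in $\Delta$, and is uniformly within $|T|\varepsilon$ of $c_1$. Hence $c>0$ if $\varepsilon$ is small, and the claim follows.

Use Lemma~\ref{lem:split} to split each $B\in P'$, say $B\subseteq A\in P$, into cells $B_C$ with $m(B_C)=c(B,C)$, placing the marked point of $B$ in $B_{A''}$. Mark a point of $D$ in each remaining cell. The action on $T$ turns this into a system $t'$. Since $B\mapsto(B,A'')$ is equivariant, $[t']\subseteq[s']$. In the same way, split each $C\in P''$ into cells $C_B$ with $m(C_B)=c(B,C)$, placing the marked point of $C$ in $C_{A'}$. This gives a system $t''$ with $[t'']\subseteq[s'']$.

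By Lemma~\ref{lem:hom}, there is $k\in G$ with $kD=D$ that maps each $B_C$ onto $C_B$ and respects marked points. It preserves the cells of $P$. It also fixes $F$ pointwise, because the marked point of $A$ is the marked point of both cells indexed by $(A',A'')$. Thus $k\in H_{P,F}$, and $k[t']k^{-1}=[t'']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Lemma~\ref{lem:amalg} for the system with $P=\{X\}$ and $F=\{x_0\}$ says that the action on $H^n$ is topologically transitive. Let a neighbourhood $N$ of the identity and a nonempty open subset of $H^n$ be given. By \eqref{eq:basis}, the open set contains some $[s]$ with $H_{P,F}\subseteq N$. By Lemma~\ref{lem:amalg}, the set $U=[s]$ is as required in Proposition~\ref{prop:criterion}.
\end{proof}

\section{Automatic continuity and subgroups of small index}\label{sec:AC}

Fix disjoint countable dense sets $D_1,D_2$ and points $x_i\in D_i$, and put $H_i=H(D_i,x_i)$.

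\begin{proposition}\label{prop:product}
If $U_i$ is a neighbourhood of the identity in $H_i$ for $i=1,2$, then $U_1U_2U_1\supseteq G_{(P)}$ for some partition $P$.
\end{proposition}

\begin{proof}
Choose $P$ and finite sets $F_i$, with $x_i\in F_i\subseteq D_i$, such that $(H_i)_{P,F_i}\subseteq U_i$. Let $g\in G_{(P)}$, and choose a countable dense set $E$ disjoint from $D_1\cup gD_1$. Lemma~\ref{lem:hom}, applied to $(D_1,D_2)$ and $(D_1,E)$, gives $u\in (H_1)_{P,F_1}$ with $uD_2=E$.

Put $g'=u^{-1}g\in G_{(P)}$. Then $g'D_1$ is disjoint from $D_2$. So Lemma~\ref{lem:hom} applies to $(D_1,D_2)$ and $(g'D_1,D_2)$, with $f_0$ equal to $g'$ on $F_1$ and to the identity on $F_2$. It gives $v\in(H_2)_{P,F_2}$ such that $vD_1=g'D_1$ and $v$ agrees with $g'$ on $F_1$. Hence $w=v^{-1}g'$ belongs to $(H_1)_{P,F_1}$, and $g=uvw$.
\end{proof}

\begin{theorem}\label{thm:AC}
If $W\subseteq G$ is symmetric and countably syndetic, then $W^{60}$ is a neighbourhood of the identity. Consequently, every homomorphism from $G$ to a separable topological group is continuous.
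\end{theorem}

\begin{proof}
If $h\in gW\cap H_i$, then $gW\cap H_i\subseteq h(W^2\cap H_i)$. So $W^2\cap H_i$ is symmetric and countably syndetic in $H_i$. By Theorems~\ref{thm:marked} and~\ref{thm:KR}(a), the set $W^{20}\cap H_i$ is a neighbourhood of the identity in $H_i$. Proposition~\ref{prop:product} now gives the first assertion.

The second follows as in \cite{RS07}. Let $\rho$ be a homomorphism to a separable group, and let $U$ be a neighbourhood of the identity there. Choose a symmetric open neighbourhood $U'$ with $(U')^{120}\subseteq U$. Then $W=\rho^{-1}((U')^2)$ is symmetric and countably syndetic, and $\rho(W^{60})\subseteq U$.
\end{proof}

\begin{theorem}\label{thm:SIP}
If $L\le G$ has index less than $2^{\aleph_0}$, then $G_{(P)}\le L\le G_{\{P\}}$ for some partition $P$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:marked} and~\ref{thm:KR}(b), the group $L\cap H_i$ is open in $H_i$. By Proposition~\ref{prop:product}, $L$ contains some $G_{(P)}$. Choose such a $P$ with the fewest cells.

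For any partition $Q$, the groups $G_{(P)}$ and $G_{(Q)}$ generate $G_{(P\wedge Q)}$. To see this, take $R\ge P,Q$. By Lemma~\ref{lem:swap}(c), the generated group contains all small swaps between cells of $R$ that lie in one cell of $P\wedge Q$. It therefore contains all swaps between such cells, and Lemma~\ref{lem:swap}(d) applies.

If $g\in L$, then $L\supseteq gG_{(P)}g^{-1}=G_{(gP)}$, so $L\supseteq G_{(P\wedge gP)}$. By the choice of $P$, we have $gP=P$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Every isometric action of the abstract group $G$ on a metric space has bounded orbits.
\end{theorem}

\begin{proof}
Fix a point $y$ of the space, and put $\ell(g)=d(gy,y)$. Apply Theorem~\ref{thm:KR}(c) to the sets $\{g\in H_i:\ell(g)\le n\}$. It shows that $\ell$ is bounded near the identity of $H_i$. By Proposition~\ref{prop:product}, $\ell$ is bounded on some $G_{(R)}$.

Let $A,A'\in R$ be distinct. Fix a swap $s$ exchanging a proper subset $B$ of $A$ with a subset of $A'$. If $t\in G_A$ is a swap between $B$ and $A\setminus B$, then $sts$ is a swap between $A$ and $A'$ of the same mass. By Lemma~\ref{lem:swap}(a), $\ell$ is therefore bounded on all swaps between $A$ and $A'$ of sufficiently small mass. Every swap between $A$ and $A'$ is a product of a bounded number of these. Lemma~\ref{lem:swap}(d), with $P=\{X\}$, now bounds $\ell$ on $G$.
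\end{proof}

These results hold even when $G$ has no large conjugacy class in any open set. The divisibility obstruction used below is the one in \cite[Section 5]{DKMN}.

\begin{proposition}\label{prop:example}
Let $\mu$ be the good measure for which $V_\mu$ is the set of rationals in $[0,1]$ with squarefree denominator. Every conjugacy class of $\Homeo(X,\mu)$ is nowhere dense.
\end{proposition}

\begin{proof}
The rationals with squarefree denominator form a dense group, so $\mu$ exists by \cite{Akin05}. Let $U$ be nonempty and open. By Lemma~\ref{lem:finite}, $U$ contains all elements that induce a certain measure-preserving permutation $h$ of a partition $P$. Choose a prime $p$ larger than $|P|$ and than the denominators of all $\mu(A)$, $A\in P$. Let $O$ be the set of all $g$ such that
\[
X=C\sqcup gC\sqcup\dots\sqcup g^{p-1}C
\]
for some clopen $C$. This set is invariant under conjugation. It suffices to show that both $O$ and its complement contain a nonempty open subset of $U$.

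Split each $A\in P$ into cells $(A,j)$, $j\in\ZZ/p\ZZ$, of measure $\mu(A)/p\in V_\mu$. The elements inducing the permutation $(A,j)\mapsto(hA,j+1)$ form a nonempty open subset of $U\cap O$.

Next, take a cycle of $h$, of length $n<p$, and split off a piece of measure $1/p$ from each of its cells. The elements that induce $h$ and permute these pieces form a nonempty open subset of $U$. Each of them has an invariant clopen set $Y$ of measure $n/p$. If one of them belonged to $O$, we would have $\mu(Y\cap C)=n/p^2\notin V_\mu$.
\end{proof}

\begin{remark}
Theorem~\ref{A} also covers measures that are not good. Suppose that $K$ has more than one point. For a comeager set of $\mu\in K$, no nonzero element of $\Delta$ vanishes at $\mu$. Then $\Homeo(X,\mu)=G$, and $\mu$ is ultrahomogeneous in the sense of \cite{DKMN}. It is not good, because $G$ preserves other measures. We make no claim about arbitrary ultrahomogeneous measures.
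\end{remark}

\section{Group topologies}\label{sec:top}

From now on $\mu$ is a good measure, $G=\Homeo(X,\mu)$, and $\widehat G=\Aut(X,\mu)$ carries the weak topology. Since $\mu$ is full, $G$ is a subgroup of $\widehat G$. We define $\widehat G_{(P)}$ and $\widehat G_{\{P\}}$ as before, modulo null sets.

The group $G_{(P)}$ is dense in $\widehat G_{(P)}$. Indeed, let $T\in\widehat G_{(P)}$ and $R\ge P$. Approximate the measurable partition $TR$ by a clopen partition refining $P$. By Lemma~\ref{lem:values}(a), we can move small clopen pieces within the cells of $P$ to make the measures exactly right. Then apply Lemma~\ref{lem:hom}. Since $G$ realizes every measure-preserving permutation of $P$, it follows that $G_{\{P\}}$ is dense in $\widehat G_{\{P\}}$.

\begin{proposition}\label{prop:top}
Let $\sigma$ be a group topology on $G$, not necessarily Hausdorff, that is strictly coarser than the Polish topology. Then $\sigma$ is contained in the weak topology.
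\end{proposition}

\begin{proof}
In this proof, a neighbourhood is a $\sigma$-neighbourhood of the identity. Each neighbourhood contains some $G_{(R)}$. Call a pair of distinct points $(x,y)$ \emph{$U$-linked} if $U$ contains all swaps between some disjoint clopen sets $B\ni x$ and $C\ni y$. In that case $(gx,gy)$ is $gUg^{-1}$-linked for every $g\in G$. As $G$ is $2$-transitive, there are two cases.

\emph{Case 1: every pair is $U$-linked for every neighbourhood $U$.} Given $U$, choose a neighbourhood $U'$ with $(U')^3\subseteq U$, a partition $R$ with $G_{(R)}\subseteq U'$, and a neighbourhood $U''$ with $(U'')^{|R|^2}\subseteq U'$. The pairs from a transversal of $R$ are $U''$-linked. So there is a clopen set $L$ meeting every cell of $R$ such that $U''$ contains all swaps between $L\cap A$ and $L\cap A'$, for all distinct $A,A'\in R$.

Suppose that $\delta_R(g)$ is small. Write $g=t_1\cdots t_lk_0$ as in Lemma~\ref{lem:swap}(d), with $P=\{X\}$. By Lemma~\ref{lem:swap}(b), some $k\in G_{(R)}$ moves the supports of all the $t_j$ into $L$. Then $kt_jk^{-1}\in U''$, and
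\[
g=k^{-1}\cdot(kt_1k^{-1})\cdots(kt_lk^{-1})\cdot kk_0\in(U')^3\subseteq U.
\]
Thus $\sigma$ is contained in the weak topology.

\emph{Case 2: every pair fails to be $U$-linked for some neighbourhood $U$.} We show that $\sigma$ is then the Polish topology, contrary to the hypothesis. Every partition has a refinement $P$ whose cells have pairwise distinct measures. It suffices to show that $G_{(P)}$ is $\sigma$-open for such $P$.

Let $x,y$ lie in different cells of $P$. Choose $U_{xy}$ such that $(x,y)$ is not $U_{xy}^3$-linked, and choose $R\ge P$ with $G_{(R)}\subseteq U_{xy}$. Let $A,A'\in R$ be the cells of $x,y$. No pair in $A\times A'$ is $U_{xy}$-linked, since otherwise Lemma~\ref{lem:swap}(a) would put all small swaps between $A$ and $A'$ in $U_{xy}^3$. By compactness, there is one neighbourhood $U$ such that no pair of points in different cells of $P$ is $U$-linked.

Choose a symmetric neighbourhood $U'$ with $(U')^3\subseteq U$, and a partition $R$ with $G_{(R)}\subseteq U'$. Distinct points in one cell of $R$ are $U'$-linked, so their images under any $g\in U'$ are $U$-linked. Hence $g^{-1}P\le R$ for all $g\in U'$.

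For a neighbourhood $N$, put $\Omega(N)=\{g^{-1}P:g\in N\}$. We have just seen that $\Omega(U')$ is finite. The family of all $\Omega(N)$ is downward directed, so it has a least member $\Omega=\Omega(N_0)$, which is finite. For $k\in G_{(P)}$ we have $\Omega(kNk^{-1})=k\Omega(N)$, so $\Omega$ is $G_{(P)}$-invariant. A clopen set that is not a union of cells of $P$ has an infinite $G_{(P)}$-orbit, as one sees by applying swaps of different masses inside a cell that it splits. Therefore every member of $\Omega$ is a coarsening of $P$, and it has $|P|$ cells. Thus $\Omega=\{P\}$ and $N_0\subseteq G_{\{P\}}=G_{(P)}$.
\end{proof}

The group $\widehat G$ is simple \cite{Fat78}, and it has no strictly coarser Hausdorff group topology \cite{Gla12}. So every nontrivial continuous homomorphism from $\widehat G$ to a Hausdorff group is a topological embedding.

\begin{theorem}\label{thm:hom}
A nontrivial homomorphism $\rho$ from $G$ to a Polish group either is a topological isomorphism onto a closed subgroup, or extends to a topological isomorphism of $\widehat G$ onto a closed subgroup. The Polish topology and the weak topology are the only separable Hausdorff group topologies on $G$.
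\end{theorem}

\begin{proof}
By Theorem~\ref{thm:AC}, the topology $\sigma$ pulled back by $\rho$ is contained in the Polish one. If the two are equal, then $\rho$ is an embedding. Otherwise $\rho$ is weakly continuous by Proposition~\ref{prop:top}. It then extends continuously to $\widehat G$, because Polish groups are complete in the two-sided uniformity, and the extension is an embedding. In both cases the image is a Polish subgroup, hence closed.

For the last assertion, apply the same argument to the inclusion of $G$ in its two-sided completion for a given separable Hausdorff group topology. The two topologies are different, since swaps of small mass between two fixed cells tend to the identity only in the weak one.
\end{proof}

\section{Unitary representations}\label{sec:reps}

Let $\pi$ be a continuous unitary representation of $G$ on a Hilbert space $\Hh$. Continuity is automatic for separable $\Hh$, by Theorem~\ref{thm:AC}. We write $g\xi$ for $\pi(g)\xi$.

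If $q$ is the projection onto the fixed vectors of a subgroup $L$, then $q\xi$ lies in the closed convex hull of $L\xi$. Hence
\begin{equation}\label{eq:fixed}
\|q\xi-\xi\|\le\sup_{g\in L}\|g\xi-\xi\|\le2\|q\xi-\xi\|.
\end{equation}
Let $\Hh^R$ be the space of $G_{(R)}$-fixed vectors. These spaces increase with $R$, and their union is dense by \eqref{eq:fixed}.

Let $\Hh[P]$ be the space of all $\xi$ such that $g\mapsto g\xi$ is continuous on $G_{(P)}$ for the \emph{weak} topology of $G$. It is closed, contains $\Hh^P$, increases with $P$, and satisfies $g\Hh[P]=\Hh[gP]$. Let $E_P$ be the projection onto $\Hh[P]$. It commutes with $G_{(P)}$, so it preserves $\Hh^R$ whenever $R\ge P$.

\begin{lemma}\label{lem:test}
Let $R\ge P$ and $\xi\in\Hh^R$. Then $\xi\in\Hh[P]$ if and only if $\|t\xi-\xi\|\to0$ as the mass of $t$ tends to $0$, where $t$ ranges over the swaps between distinct cells of $R$ that lie in one cell of $P$.
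\end{lemma}

\begin{proof}
Such swaps tend weakly to the identity in $G_{(P)}$, so the condition is necessary. Conversely, write $g\in G_{(P)}$ as $t_1\cdots t_lk$ by Lemma~\ref{lem:swap}(d). Then $\|g\xi-\xi\|\le\sum_j\|t_j\xi-\xi\|$, which tends to $0$ with $\delta_R(g)$.
\end{proof}

We next show that $E_P$ can be computed near a finite set of points.

\begin{lemma}\label{lem:local}
Let $R\ge P$ and let $Z$ be a transversal of $R$. For clopen $L\supseteq Z$, let $q_L$ be the projection onto the fixed vectors of $G_{(P)}\cap G_L$. Let $q$ be the increasing strong limit of $q_L$ as $L$ decreases to $Z$. Then $q=E_P$ on $\Hh^R$.
\end{lemma}

\begin{proof}
Since $\mu(L)\to0$, the groups $G_L$ tend weakly to the identity. By \eqref{eq:fixed}, the range of $q$ therefore contains $\Hh[P]$. Let $\xi\in\Hh^R$ and $\eta=q\xi$. It is enough to prove that $\eta\in\Hh[P]$.

First we show that $\eta\in\Hh^R$. Let $\Gamma$ be the group of elements of $G_{(R)}$ that are the identity near $Z$. Each of them commutes with $G_L$ for small $L$, hence with $q$. So $\Gamma$ fixes $\eta$. We claim that
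\begin{equation}\label{eq:double}
G_{(R)}=\Gamma\, G_{(R')}\,\Gamma\qquad\text{for every }R'\ge R.
\end{equation}
Let $g\in G_{(R)}$. For $z\in Z$, either $gz=z$, or $gz$ is a point outside $Z$ in the same cell of $R$ as $z$. Using small swaps away from $Z$, we find $a\in\Gamma$ such that $agz$ and $z$ lie in the same cell of $R'$ for every $z\in Z$. By Lemma~\ref{lem:hom}, the restriction of $ag$ to a small clopen neighbourhood of $Z$ extends to some $b\in G_{(R')}$. Then $b^{-1}ag\in\Gamma$, which proves \eqref{eq:double}.

It follows that
\[
\sup_{g\in G_{(R)}}\|g\eta-\eta\|=\sup_{b\in G_{(R')}}\|b\eta-\eta\|.
\]
The right side is arbitrarily small for fine $R'$, by continuity of $\pi$. Thus $\eta\in\Hh^R$.

Since $q_L\eta\to\eta$, inequality \eqref{eq:fixed} shows that $G_{(P)}\cap G_L$ moves $\eta$ arbitrarily little when $L$ is small. For fixed $L$, Lemma~\ref{lem:swap}(b) shows that every swap in $G_{(P)}$ of sufficiently small mass is conjugate under $G_{(R)}$ to an element of $G_{(P)}\cap G_L$. As $G_{(R)}$ fixes $\eta$, Lemma~\ref{lem:test} gives $\eta\in\Hh[P]$.
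\end{proof}

\begin{proposition}\label{prop:commute}
For all partitions $P,Q$, we have $E_PE_Q=E_{P\wedge Q}$.
\end{proposition}

\begin{proof}
Let $R\ge P,Q$, and choose disjoint transversals $Z,Z'$ of $R$. Let $q$ be the projection of Lemma~\ref{lem:local} for $(P,Z)$, and $q'$ the one for $(Q,Z')$. The groups $G_L$ and $G_{L'}$ commute when $L$ and $L'$ are disjoint, so $q$ and $q'$ commute. On $\Hh^R$ they agree with $E_P$ and $E_Q$, which preserve $\Hh^R$. Hence $E_P$ and $E_Q$ commute on $\Hh^R$ for every such $R$, and so on all of $\Hh$.

Their product is the projection onto $\Hh[P]\cap\Hh[Q]$, which contains $\Hh[P\wedge Q]$. It preserves each $\Hh^R$ with $R\ge P,Q$, so vectors from these spaces are dense in its range. By Lemmas~\ref{lem:swap}(c) and~\ref{lem:test}, every vector in $\Hh^R\cap\Hh[P]\cap\Hh[Q]$ belongs to $\Hh[P\wedge Q]$.
\end{proof}

Let $\mathcal T$ be a set of representatives for the $G$-orbits of partitions. By Lemmas~\ref{lem:split} and~\ref{lem:hom}, it is indexed by the finite multisets of positive elements of $V_\mu$ with sum $1$. For a continuous unitary representation $\theta$ of $\widehat G_{\{P\}}$, put
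\[
I_P(\theta)=\Ind_{G_{\{P\}}}^{G}\bigl(\theta|_{G_{\{P\}}}\bigr).
\]
This representation is continuous, since $G_{\{P\}}$ is open in $G$.

\begin{theorem}\label{thm:reps}
Every continuous unitary representation of $G$ is equivalent to $\bigoplus_{P\in\mathcal T}I_P(\theta_P)$, where $\theta_P$ is a continuous, possibly zero, unitary representation of $\widehat G_{\{P\}}$. The intertwiners between two such sums, with data $(\theta_P)$ and $(\theta'_P)$, are exactly those induced by bounded families of intertwiners from $\theta_P$ to $\theta'_P$.

In particular, the irreducible representations of $G$ are the $I_P(\theta)$ with $P\in\mathcal T$ and $\theta$ irreducible, and inequivalent data give inequivalent representations.
\end{theorem}

\begin{proof}
The projections $E_P$ commute by Proposition~\ref{prop:commute}. Define
\[
e_P=E_P\prod_{Q<P}(1-E_Q).
\]
If $P\ne Q$, then $P\wedge Q$ is strictly coarser than one of them, say $P$. So $e_Pe_Q\le e_PE_{P\wedge Q}=0$. By induction on $|P|$, we have $E_P=\sum_{Q\le P}e_Q$. Since the spaces $\Hh[P]$ have dense union, $\Hh$ is the orthogonal sum of the spaces $e_P\Hh$.

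An element $g\in G$ maps $e_P\Hh$ onto $e_{gP}\Hh$. Hence $\pi$ is the sum, over $P\in\mathcal T$, of the representations induced from the action of $G_{\{P\}}$ on $e_P\Hh$. This action is weakly continuous on $G_{(P)}$, which is weakly open in $G_{\{P\}}$. By density, and by completeness of the unitary group in the two-sided uniformity, it extends uniquely to a continuous representation $\theta_P$ of $\widehat G_{\{P\}}$. This proves the first assertion.

Now start from a sum of induced representations. Its space is an orthogonal sum $\bigoplus_P\Kk_P$ over all partitions, where $g\Kk_P=\Kk_{gP}$ and $\Kk_P\subseteq\Hh[P]$. We claim that
\begin{equation}\label{eq:fibres}
\Hh[Q]=\bigoplus_{P\le Q}\Kk_P.
\end{equation}
One inclusion is clear. For the other, let $\xi=(\xi_P)\in\Hh[Q]$ and $P\not\le Q$. Some cell of $Q$ meets two cells of $P$. Choose swaps $t_n\in G_{(Q)}$ between these two intersections, with distinct masses tending to $0$. The partitions $t_nP$ are pairwise distinct for large $n$, so $\|\xi_{t_nP}\|\to0$. Therefore
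\[
\|\xi_P\|=\|(t_n\xi)_{t_nP}\|\le\|\xi_{t_nP}\|+\|t_n\xi-\xi\|\longrightarrow0,
\]
which proves \eqref{eq:fibres}.

It follows that $\Kk_P=e_P\Hh$. An intertwiner and its adjoint both respect the spaces $\Hh[P]$, so an intertwiner maps each $\Kk_P$ to the corresponding space of the other representation. Its restriction to $\Kk_P$ intertwines the actions of $G_{\{P\}}$, and by density those of $\widehat G_{\{P\}}$. These restrictions, for $P\in\mathcal T$, determine it. Conversely, every bounded family of intertwiners induces one. The last assertion follows from Schur's lemma.
\end{proof}

To finish, we use Neretin's theorem \cite{Ner92}, \cite[Section VIII.4]{Ner96}: every continuous unitary representation of $\Aut(X,\mu)$ is a direct sum of irreducible ones, and every irreducible one is contained in $L^2(X^n,\mu^n)$ for some $n\ge0$.

\begin{corollary}\label{cor:reps}
Every unitary representation of the abstract group $G$ on a separable Hilbert space is a direct sum of irreducible ones. Up to equivalence there are countably many irreducible ones, and each is contained in
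\[
\ell^2(G/G_{(P)})\otimes L^2(X^n,\mu^n)
\]
for some partition $P$ and some $n\ge0$.
\end{corollary}

\begin{proof}
The representation is continuous by Theorem~\ref{thm:AC}. The group $\widehat G_{(P)}$ is the product of the groups $\Aut(A,\mu|_A)$, $A\in P$. Apply Neretin's theorem to one factor at a time. It shows that every continuous representation of $\widehat G_{(P)}$ is a direct sum of irreducible ones, each contained in some $\bigotimes_{A\in P}L^2(A)^{\otimes n_A}$, and hence in some $L^2(X^n)$.

A representation $\theta$ of the finite extension $\widehat G_{\{P\}}$ is contained in the representation induced from its restriction to $\widehat G_{(P)}$. Inducing an irreducible representation from this normal subgroup of finite index gives a finite sum of irreducible ones. Hence $\theta$ is a direct sum of irreducible representations, each contained in some $\Ind_{\widehat G_{(P)}}^{\widehat G_{\{P\}}}L^2(X^n)$.

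Now apply Theorem~\ref{thm:reps} and induction in stages, using
\[
\Ind_{G_{(P)}}^{G}L^2(X^n)\cong\ell^2(G/G_{(P)})\otimes L^2(X^n).
\]
There are countably many such spaces. Each is separable, so it contains only countably many inequivalent irreducible representations.
\end{proof}

\end{document}
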